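\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wY}{\widetilde{Y}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{defn}{Definition}

\title{Pluricanonical Forms and Toric Deformations\\ of Cyclic Quotient Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ilten determined the reduced versal base components to which each one-parameter toric deformation of a two-dimensional cyclic quotient singularity maps. We prove this theorem without using equations for the total space, the versal family, or its components. The necessary conditions come from extending powers of three monomial pluricanonical forms from a P-resolution to its deformation.
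\end{abstract}

\section*{Introduction}
The components of the reduced versal base space of a cyclic quotient surface singularity $Y$ can be approached in two ways. Koll\'ar and Shepherd-Barron \cite{KSB} obtain them by deforming the P-resolutions of $Y$. These are indexed by chains $\bk$ representing zero \cite{Ste}, and their fans were described by Altmann \cite{AltP}. Alternatively, there are explicit equations, due to Arndt \cite{Arn} for the versal family and to Christophersen \cite{Chr} and Stevens \cite{Ste} for the components.

In \cite[Theorem 3.2]{Ilt}, Ilten decided for each one-parameter toric deformation of $Y$ and each $\bk$ whether the deformation maps to the component belonging to $\bk$. His proof, the only one we know of, uses the equations. It computes the Hilbert basis of the total space and matches the resulting relations with Arndt's family, as presented in \cite{Bro}. It then passes to Christophersen's families by a coordinate change depending on $\bk$.

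The proof given here needs none of these steps. Apart from Serre vanishing and basic toric geometry, it uses only the two theorems which attach a component to $\bk$ in the first place. Each generator of the coordinate ring of $Y$ gives a monomial pluricanonical form on the P-resolution, and a power of this form extends to any $\Q$-Gorenstein deformation. Comparing its orders along two divisors gives one inequality, of which all of Ilten's conditions are immediate consequences.

This proof of necessity is what is new. For sufficiency we use Ilten's own fans from \cite[Section 5]{Ilt}, which we describe by a single formula and verify directly. More general constructions of this kind appear in \cite{IV} and \cite{Mav}. The extension of pluricanonical forms is a familiar tool, which Altmann and Koll\'ar \cite{AK} studied for first-order deformations of $Y$. Lemma \ref{monomial} adapts the standard fact that the poles of the invariant volume form of a torus define monomial valuations. In related work which we do not use, Filip \cite{Fil} describes the components of the smaller base space of equivariant deformations in the multiples of one degree.

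Sections \ref{prelim} and \ref{tordef} set up P-resolutions and toric deformations. Section \ref{simres} contains the construction of the fans and section \ref{forms} the inequality. The theorem is deduced in section \ref{main}.

\section{Cyclic Quotients and Their P-Resolutions}\label{prelim}
We work over $\C$, and our notation is close to that of \cite{Ilt}. Let $Y=Y_{(n,q)}$ be the quotient singularity $\frac1n(1,q)$, with $n,q$ coprime and $0<q<n-1$. Write $Y=\tv(\sigma)$ for a cone $\sigma\subset N_{\mathbb R}$, and let $M$ be the lattice dual to $N$. If $n/(n-q)$ is the Hirzebruch--Jung continued fraction $[a_2,\ldots,a_{e-1}]$ with $a_i\geq2$, then the minimal generators $w^1,\ldots,w^e$ of $\sigma^\vee\cap M$ satisfy
\[
w^{i-1}+w^{i+1}=a_iw^i\qquad(1<i<e).
\]
Any two consecutive generators form a basis of $M$.

A P-resolution is a partial resolution $\wY\to Y$ such that $K_{\wY}$ is relatively ample and every singularity of $\wY$ is a quotient singularity with a $\Q$-Gorenstein smoothing.

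\begin{defn}
Let $X$ be the total space of a one-parameter deformation of $Y$. A \emph{simultaneous resolution of type $\wY$} is a proper bimeromorphic map $f:\wX\to X$, defined over an analytic neighborhood of $0\in Y\subset X$, such that $\wX$ is normal and $\Q$-Gorenstein and the map of scheme-theoretic special fibers is $\wY\to Y$.
\end{defn}

\begin{thm}\label{ksb}
\textup{(\cite[Theorem 3.9]{KSB}, see also \cite{Kol})} Blowing down $\Q$-Gorenstein deformations gives a bijection from P-resolutions $\wY$ to components $V$ of the reduced versal base space of $Y$. A one-parameter deformation with a simultaneous resolution of type $\wY$ maps to $V$. One which maps to $V$ has such a resolution after a finite base change.
\end{thm}

Given non-negative integers $\bk=(k_2,\ldots,k_{e-1})$, define $\alpha_1,\ldots,\alpha_e$ by
\[
\alpha_1=0,\qquad\alpha_2=1,\qquad\alpha_{i-1}+\alpha_{i+1}=k_i\alpha_i.
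\]
Let $K_{e-2}(Y)$ consist of those $\bk$ with $[k_2,\ldots,k_{e-1}]=0$, all $\alpha_i\geq0$, and all $k_i\leq a_i$. For such a chain $\alpha_e=0$, consecutive $\alpha_i$ are coprime, and $\alpha_i\geq1$ for $1<i<e$. We may thus define primitive vectors $v^1,\ldots,v^{e-1}\in N$ by
\[
\langle v^i,w^i\rangle=\alpha_i,\qquad\langle v^i,w^{i+1}\rangle=\alpha_{i+1}.
\]

\begin{thm}\label{fan}
\textup{\cite[(4.2), (4.3)]{AltP}} The possibly degenerate cones $\tau_i=\cone(v^{i-1},v^i)$, taken in the order $i=2,\ldots,e-1$, subdivide $\sigma$ and define a P-resolution $\wY_\bk$. Every P-resolution of $Y$ arises from exactly one $\bk\in K_{e-2}(Y)$.
\end{thm}

As in \cite[Section 1]{Ilt}, the component corresponding to $\bk$ is the one belonging to $\wY_\bk$. We call it $V_\bk$.

Let $\theta_Y$ be the invariant volume form of the torus of $Y$. On $\wY_\bk$ it has a simple pole along each invariant curve, and no other poles.

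\begin{lemma}\label{regular}
For $1\leq i\leq e$, the form $\chi^{w^i}\theta_Y^{\alpha_i}$ has no poles on $\wY_\bk$.
\end{lemma}
\begin{proof}
Its order along the curve belonging to $v^j$ is $\delta_i=\langle v^j,w^i\rangle-\alpha_i$. We have $\delta_j=\delta_{j+1}=0$ and
\[
\delta_{i-1}+\delta_{i+1}=a_i\delta_i+(a_i-k_i)\alpha_i\geq a_i\delta_i .
\]
Since $a_i\geq2$, induction gives $0=\delta_{j+1}\leq\delta_{j+2}\leq\cdots$ and $0=\delta_j\leq\delta_{j-1}\leq\cdots$.
\end{proof}

\begin{ex}
For comparison with \cite{Ilt} we follow $Y_{(8,3)}$, where $(a_2,a_3,a_4)=(2,3,2)$. There are two chains, $(1,2,1)$ and $(2,1,2)$. Their sequences $(\alpha_1,\ldots,\alpha_5)$ are $(0,1,1,1,0)$ and $(0,1,2,1,0)$.
\end{ex}

\section{Toric Deformations}\label{tordef}
Fix $h$ with $1<h<e$ and put $u=\chi^{w^{h+1}}$ and $x=\chi^{w^h}$. We use the dual coordinates on $N$, so that $v=(b,m)$ satisfies
\begin{equation}\label{coords}
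\langle v,w^{h+1}\rangle=b,\qquad\langle v,w^h\rangle=m,\qquad\langle v,w^{h-1}\rangle=a_hm-b.
\end{equation}
Then $\sigma$ is the cone over $Q\times\{1\}$ for a rational interval $Q=[\beta,\gamma]$. For $2<h<e-1$, the recursion for the $w^i$ gives
\[
\beta=1/[a_{h+1},\ldots,a_{e-1}],\qquad\gamma=a_h-1/[a_{h-1},\ldots,a_2],
\]
so in this case the integers in $Q$ are $1,\ldots,a_h-1$.

Let $p\geq1$ be an integer. A Minkowski decomposition $I=I_0+pI_1$ of rational intervals, which may be points, is \emph{admissible} if one of the following holds:
\begin{enumerate}
\item $I_1$ has integral endpoints.
\item $p=1$, at least one of the left endpoints of $I_0,I_1$ is integral, and so is at least one of the right endpoints.
\end{enumerate}
Let $\sigma(I_0,I_1)\subset\mathbb R^3$ be the cone generated by $I_0\times\{(1,0)\}$ and $I_1\times\{(0,1)\}$, with lattice $\Z^3$. We denote the coordinate characters by $u,x,y$ and set
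\[
\lambda=y-x^p,\qquad\varphi(b,m)=(b,m,pm).
\]

\begin{lemma}\label{fiber}
\textup{\cite{AltM}} If $I=I_0+pI_1$ is admissible, then $\varphi$ identifies the surface $\tv(\cone(I\times\{1\}))$ with the fiber $\lambda=0$ of $\tv(\sigma(I_0,I_1))$.
\end{lemma}
\begin{proof}
For $A\in\Z$ put $\mu_j(A)=-\min(A\cdot I_j)$. The coordinate ring of the threefold is
\[
\bigoplus_{A\in\Z}u^Ax^{\lceil\mu_0(A)\rceil}y^{\lceil\mu_1(A)\rceil}\,\C[x,y].
\]
Admissibility gives $\lceil\mu_0(A)\rceil+p\lceil\mu_1(A)\rceil=\lceil-\min(A\cdot I)\rceil$. The quotient by $y-x^p$ is therefore $\bigoplus_Au^Ax^{\lceil-\min(A\cdot I)\rceil}\C[x]$, which is the coordinate ring of the surface.
\end{proof}

An admissible decomposition $Q=Q_0+pQ_1$ thus yields a deformation $\lambda:X\to\mathbb A^1$ of $Y$, with total space $X=\tv(\sigma(Q_0,Q_1))$. In our coordinates, the one-parameter toric deformations of \cite[Section 2]{Ilt} are the following.

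\begin{defn}
For integers $p,d\geq1$ with $pd\leq\gamma-\beta$, the deformation $\pi_{h,p}^d$ comes from
\[
Q=[\beta,\gamma-pd]+p\,[0,d].
\]
For $2<h<e-1$ and $1\leq d\leq a_h-1$, the deformation $\overline\pi_h^d$ has $p=1$ and comes from
\[
Q=[\beta,c]+[0,\gamma-c],\qquad c=a_h-d.
\]
\end{defn}

\begin{ex}
For $Y_{(8,3)}$ and $h=3$ we have $Q=[\frac12,\frac52]$. This gives the deformations $\pi_{3,1}^1$, $\pi_{3,1}^2$, $\pi_{3,2}^1$, $\overline\pi_3^1$, and $\overline\pi_3^2$.
\end{ex}

\section{Simultaneous Resolutions}\label{simres}
Fix $\bk\in K_{e-2}(Y)$, and let $(b_i,1)$ be the point of height one on the ray through $v^i$. Then $\beta=b_{e-1}\leq\cdots\leq b_1=\gamma$, and \eqref{coords} gives
\[
b_h=\frac{\alpha_{h+1}}{\alpha_h},\qquad b_{h-1}=a_h-\frac{\alpha_{h-1}}{\alpha_h}.
\]
Both fractions have denominator exactly $\alpha_h$, and $b_{h-1}-b_h=a_h-k_h$.

\begin{prop}\label{sufficient}
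\textup{(cf.\ \cite[Theorem 5.1]{Ilt})} If $pd\leq a_h-k_h$, then $\pi_{h,p}^d$ has a simultaneous resolution of type $\wY_\bk$. The same holds for $\overline\pi_h^d$ if $\alpha_h=1$ and $\alpha_{h-1}\leq d\leq a_h-\alpha_{h+1}$.
\end{prop}
\begin{proof}
The inequalities say that $b_h\leq b_{h-1}-pd$ in the first case, and that $b_h\leq c\leq b_{h-1}$ in the second. Write $b_i=b_i'+pb_i''$ with
\[
(b_i',b_i'')=\begin{cases}
(b_i,\,0)&\text{if }i\geq h,\\
(b_i-pd,\,d)&\text{if }i<h,\text{ for }\pi_{h,p}^d,\\
(c,\,b_i-c)&\text{if }i<h,\text{ for }\overline\pi_h^d.
\end{cases}
\]
By the inequalities, $b_i'$ and $b_i''$ move monotonically from the right to the left endpoints of $Q_0$ and $Q_1$ as $i$ increases. The segments joining $(b_i',1,0)$ to $(b_i'',0,1)$ therefore do not cross, and the cones
\[
\tau_i'=\sigma\bigl([b_i',b_{i-1}'],[b_i'',b_{i-1}'']\bigr)\qquad(1<i<e)
\]
subdivide $\sigma(Q_0,Q_1)$. Let $\wX\to X$ be the resulting proper birational toric map. Each $\tau_i'$ comes from an admissible decomposition of $[b_i,b_{i-1}]$, and $\varphi^{-1}(\tau_i')=\tau_i$. By lemma \ref{fiber}, $\varphi$ identifies $\wY_\bk$ with the special fiber of $\wX$.

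For $i\neq h$ one of the two summands is a point, so $\tau_i'$ is simplicial. For $i=h$, the numbers $b_h',b_{h-1}'$ have denominator exactly $\alpha_h$ and $b_h'',b_{h-1}''$ are integers. The linear form with coefficients $(0,1/\alpha_h,1)$ thus equals one on all primitive generators of $\tau_h'$. Hence $\wX$ is $\Q$-Gorenstein.
\end{proof}

\section{Extending Pluricanonical Forms}\label{forms}
Now suppose that one of our deformations $\lambda:X\to\mathbb A^1$ maps to $V_\bk$, and write $\wY=\wY_\bk$. By theorem \ref{ksb}, for some $r\geq1$ the base change
\[
X_r=\{s^r=y-x^p\}\subset X\times\mathbb A^1
\]
has a simultaneous resolution $f:\wX\to X_r$ of type $\wY$. We do not assume that it carries a torus action. All spaces and divisors in this section are germs at $0$ or along $f^{-1}(0)$. Note that $X_r$ is normal, since its Cartier divisor $Y$ is. Every holomorphic function on $X_r$ is a convergent series in the monomials
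\begin{equation}\label{monomials}
s^\kappa u^Ax^By^C\qquad\text{with }0\leq\kappa<r\text{ and }u^Ax^By^C\in\C[X].
\end{equation}

We regard relative $2$-forms as canonical forms by wedging with $ds$. Put
\[
\theta=\frac{du}u\wedge\frac{dx}x,\qquad\omega=\frac\theta y .
\]
Then $\theta$ restricts to $\theta_Y$, whose sign we choose accordingly. Away from $xy=0$, that is, over the torus of $X$, the functions $u,x,s$ are coordinates on $X_r$ and $\omega$ has neither zeros nor poles. Moreover,
\[
\omega\wedge d\lambda=\frac{du}u\wedge\frac{dx}x\wedge\frac{dy}y,
\]
and $X_r\to X$ is unramified over the general point of each toric divisor, since $\lambda\neq0$ there. So on $X_r$ the form $\omega$ has no zeros, and it has simple poles over the toric divisors of $X$.

\begin{lemma}\label{monomial}
Let $F\subset\wX$ be a prime divisor along which $\theta$ has a pole, and put $b=\ord_Fu$ and $m=\ord_Fx$. Then $m>0$ and $\ord_F\omega=-1$. If $g\neq0$ is holomorphic on $X_r$, then $\ord_Fg$ is the minimum of $Ab+Bm$ over the monomials \eqref{monomials} occurring in $g$.
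\end{lemma}
\begin{proof}
The divisor $F$ lies over $xy=0$. In particular $F\neq\wY$, so $s$ is a unit at a general point of $F$. If $x$ were a unit there as well, $y$ would vanish on $F$, and
\[
\theta\wedge ds=\frac1{px^p}\,\frac{du}u\wedge dy\wedge ds
\]
would have no pole along $F$. Hence $m>0$, and $y=x^p+s^r$ is a unit along $F$.

Near a general point of $F$, choose an equation $z$ of $F$ with $x=z^m$, and write $u=z^bt$ with $t$ a unit. Then
\[
\theta\wedge ds=m\,\frac{dt}t\wedge\frac{dz}z\wedge ds .
\]
The pole of $\theta$ is therefore simple, and its presence means that $z,t,s$ are local coordinates at a general point of $F$. In these coordinates
\[
s^\kappa u^Ax^By^C=z^{Ab+Bm}\bigl(t^As^{\kappa+rC}+O(z)\bigr).
\]
The three exponents on the right determine $\kappa,A,B,C$, so leading terms cannot cancel. Thus if $\mu$ is the minimum in the statement, $g$ is divisible by $z^\mu$, and the coefficient of $z^\mu$ is an absolutely convergent Laurent series in $t,s$ with a non-zero term. Such a series does not vanish identically.
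\end{proof}

\begin{prop}\label{inequality}
Let $F$, $b$, and $m$ be as in lemma \ref{monomial}, and let $\varepsilon$ be an integral endpoint of $Q_1$. Then the vector $v=(b+mp\varepsilon,\,m)$ satisfies
\[
\langle v,w^i\rangle\geq\alpha_i\qquad\text{for }1\leq i\leq e.
\]
\end{prop}
\begin{proof}
Let $\nu>0$ be sufficiently large and divisible, and put $\ell=\nu\alpha_i$. By lemma \ref{regular}, $\chi^{\nu w^i}\theta_Y^\ell$ is a section of $\mathcal O(\ell K_{\wY})$. We claim that it extends to a section $\eta$ of the line bundle $L=\mathcal O(\ell K_{\wX})$. If $\ell=0$, it is a function on $Y$ and this is clear. Otherwise, note that $K_{\wX}$ restricts to $K_{\wY}$ and so is ample on $f^{-1}(0)$. Relative Serre vanishing gives $(R^1f_*L)_0=0$, and the claim follows from the sequence
\[
0\longrightarrow L\stackrel{s}{\longrightarrow}L\longrightarrow\mathcal O(\ell K_{\wY})\longrightarrow0 .
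\]

Write $\eta=g\,\omega^\ell$. Since $\omega$ has no zeros on the normal space $X_r$, the function $g$ is holomorphic there. Its restriction to $Y$ is $\chi^{\nu w^i}x^{p\ell}$. Hence $g$ contains a monomial $u^Ax^By^C$ with
\[
u^Ax^{B+pC-p\ell}=\chi^{\nu w^i}.
\]
Now $g$ vanishes to order at least $\ell$ along every pole of $\omega$. For the pole $F$, lemma \ref{monomial} gives
\[
Ab+Bm\geq\ell .
\]
Next, $\omega$ has poles along the whole preimage in $X_r$ of the toric divisor $H\subset X$ with primitive generator $(\varepsilon,0,1)$. Averaging over the substitutions $s\mapsto\zeta s$ with $\zeta^r=1$ shows that the part of $g$ with $\kappa=0$ vanishes to order at least $\ell$ along $H$. As $H$ is toric, so does each of its monomials, and thus
\[
A\varepsilon+C\geq\ell .
\]
Combining these, we obtain
\begin{align*}
\nu\langle v,w^i\rangle&=A(b+mp\varepsilon)+m(B+pC-p\ell)\\
&=(Ab+Bm)+mp\,(A\varepsilon+C-\ell)\ \geq\ \ell=\nu\alpha_i.\qedhere
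\end{align*}
\end{proof}

\section{Maps to the Versal Components}\label{main}
It remains to choose the divisor $F$.

\begin{thm}
\textup{\cite[Theorem 3.2]{Ilt}} Let $\bk\in K_{e-2}(Y)$.
\begin{enumerate}
\item $\pi_{h,p}^d$ maps to $V_\bk$ if and only if $1\leq pd\leq a_h-k_h$.
\item $\overline\pi_h^d$ maps to $V_\bk$ if and only if $\alpha_h=1$ and $\alpha_{h-1}\leq d\leq a_h-k_h+\alpha_{h-1}$.
\end{enumerate}
\end{thm}
\begin{proof}
We always have $pd\geq1$. If $\alpha_h=1$, then $k_h=\alpha_{h-1}+\alpha_{h+1}$, so the upper bound in the second statement equals $a_h-\alpha_{h+1}$. Both conditions are therefore sufficient, by proposition \ref{sufficient} and theorem \ref{ksb}.

Suppose that $\pi_{h,p}^d$ maps to $V_\bk$, and let $E\subset\wY$ be the invariant curve belonging to $v^h$. At a general point of $E$, the surface $\wY$ is smooth, so $\wX$ is smooth over the $s$-line. Since $\theta_Y$ has a pole along $E$, the form $\theta$ has a pole along some prime divisor $F\supset E$. Restricting $x$ to $\wY$ shows that
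\[
m=\ord_Fx\leq\ord_E(x|_{\wY})=\alpha_h .
\]
Apply proposition \ref{inequality} with $\varepsilon=0$, $i=h+1$ and with $\varepsilon=d$, $i=h-1$. By \eqref{coords}, this gives
\[
b\geq\alpha_{h+1},\qquad a_hm-b-mpd\geq\alpha_{h-1}.
\]
Adding, we find $m(a_h-pd)\geq k_h\alpha_h\geq k_hm$. As $m>0$, it follows that $pd\leq a_h-k_h$.

Suppose that $\overline\pi_h^d$ maps to $V_\bk$. Let $F\subset\wX$ be a prime divisor dominating the toric divisor of $X$ with primitive generator $(c,1,0)$. Along $F$ the function $y$ is a unit, so $\theta=y\omega$ has a pole, and $(b,m)=(c,1)=(a_h-d,1)$. Proposition \ref{inequality} with $\varepsilon=0$ and $i=h,\,h-1,\,h+1$ gives
\[
1\geq\alpha_h,\qquad d\geq\alpha_{h-1},\qquad a_h-d\geq\alpha_{h+1}.
\]
Since $\alpha_h\geq1$, these are the stated conditions.
\end{proof}

\begin{ex}
Consider $Y_{(8,3)}$ with $h=3$ once more. The chain $(1,2,1)$ has $a_3-k_3=1$ and $\alpha_2=\alpha_3=1$, so its component receives exactly $\pi_{3,1}^1$, $\overline\pi_3^1$, and $\overline\pi_3^2$. The chain $(2,1,2)$ has $a_3-k_3=2$ and $\alpha_3=2$, so its component receives exactly $\pi_{3,1}^1$, $\pi_{3,1}^2$, and $\pi_{3,2}^1$. For this second chain $\wY_\bk=Y$, and the deformations $\overline\pi_3^d$ are excluded because no positive power of $x\,\theta_Y^2$ extends to their total spaces.
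\end{ex}

\end{document}
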